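# Strong solutions through an attracting singularity: point interactions and Keller–Segel collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong existence and pathwise uniqueness for $dX=dW-\kappa X|X|^{-2}dt$ in $\mathbb R^d$, and for lower-order perturbations of it, when $d\ge2$ and $\frac{d-2}2<\kappa\le\frac{d-1}2$. In this range the solution hits the origin, and at the upper endpoint the drift exists only as a principal value. It follows that the three-dimensional point-interaction diffusion solves its SDE through its visits to the origin, which answers a question of Mian, and that it is the unique strong solution. We also prove strong well-posedness for planar point-interaction diffusions, and for the Keller–Segel system of $N\ge3$ particles in the whole regime without triple collisions.

## 1. Introduction

Let $b_0(x)=-\kappa x/|x|^2$. The radial part of Brownian motion with drift $b_0$ is a Bessel process of dimension $\delta=d-2\kappa$. It hits $0$ exactly when $\kappa>(d-2)/2$. The three-dimensional point interaction has this singularity with $\kappa=1$. A colliding pair of Keller–Segel particles has it with $d=2$.

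We ask whether the noise still determines the path after it hits the origin. This is not automatic, because the process chooses a new direction at each visit. For Walsh's Brownian motion with three or more rays, no Brownian motion can supply these choices [16].

### Previous results

*Singular drifts.* The critical strong-solution theories of Röckner–Zhao [14], Krylov [11] and Kinzebulatov–Madou [10] reach $b_0$ at best for small $\kappa$ and $d\ge3$, where the origin is not hit. Erickson [6] treats the continuation of rotation-invariant diffusions past the origin, in law.

*Point interactions.* The three-dimensional diffusion was constructed in [5]. Fitzsimmons and Li [7] showed that its ground-state version is a Brownian motion plus a process of zero energy, and is not a semimartingale. Mian [13] proved the SDE on intervals avoiding the origin and asked whether it extends through the origin. In the plane, weak solutions are due to Clark–Mian [4] and Chen [3]. Chen [2] proved strong well-posedness for the radial part.

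*Keller–Segel particles.* Weak existence and partial uniqueness in law were obtained in [1, 8]. Tardy [15] recently proved existence and uniqueness in law up to blow-up. He records that strong existence is known only when the attraction is very small relative to $N$.

### New results

Filtrations satisfy the usual conditions, and drifts are set to zero at the singularity. Let $T\le\infty$ and $b(t,x)=b_0(x)+\beta(t,x)$, with $\beta$ Borel. Assume that for every $T'<T$ and $R<\infty$, the function $\beta$ is bounded on $[0,T']\times\mathbb R^d$ and

$$|\beta(t,x)-\beta(t,y)|\le K_{T',R}\frac{|x-y|}{|x|+|y|}\qquad(t\le T',\ 0<|x|,|y|\le R).\tag{A}$$

We look for continuous adapted solutions of

$$X_t=x+W_t+\lim_{\varepsilon\downarrow0}\int_0^t b(s,X_s)1_{\{|X_s|>\varepsilon\}}\,ds,\qquad t<T,\tag{1}$$

where the limit is locally uniform in probability.

**Theorem 1.** Let $d\ge2$ and $\frac{d-2}2<\kappa\le\frac{d-1}2$, that is, $1\le\delta<2$. Let $x\in\mathbb R^d$.

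(a) Equation (1) has a strong solution, and pathwise uniqueness holds among all solutions.

(b) A continuous adapted process started at $x$ solves (1) if and only if it spends zero time at $0$ and satisfies $dX=dW+b(t,X)dt$ on every compact interval on which $X\ne0$.

(c) The solutions with drifts $-\kappa x/(|x|^2+1/n)+\beta$, driven by the same $W$, converge to $X$ locally uniformly in probability.

(d) If $\beta=0$ and $T=\infty$, solutions from any two starting points, driven by the same $W$, almost surely coalesce in finite time.

For $\delta>1$ the integral in (1) converges absolutely, by (3) below, so (1) is the ordinary Itô equation.

Next let $P^\gamma_t$ be the heat kernel of $\frac12\Delta$ on $\mathbb R^3$ with the point interaction $\partial_r(rf)=-\gamma rf$ at $r=0$. The point-interaction diffusion [5, 13] is the continuous Markov process with transition densities $P^\gamma_{t-s}(x,y)h(t,y)/h(s,x)$. Here either $h(t,\cdot)=P^\gamma_{T-t}1$, or $\gamma>0$ and $h=e^{-\gamma^2t/2-\gamma|x|}/|x|$.

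**Theorem 2.** (a) For these $h$, equation (1) with $b=\nabla\log h$ has a pathwise unique strong solution from every point. For $x\neq0$ this solution is the point-interaction diffusion. In particular, the diffusion generates the same completed filtration as $W$.

(b) In $\mathbb R^2$, let $h(t,r)>0$ be a radial $C^{1,2}$ solution of $(\partial_t+\frac12\Delta)h=0$ off the origin. Suppose that
$$h=A(t)\log(1/r)+g(t,r),$$
where $A>0$ is continuous and $g,\partial_rg,r\partial_r^2g$ are bounded on $[0,T']\times(0,1]$ for each $T'<T$. Then pathwise uniqueness holds for $dX=dW+\nabla\log h(t,X)dt$. In particular, the weak solutions of [3, 4] are strong.

The Keller–Segel particle system in $(\mathbb R^2)^N$ is

$$dX^i=dB^i-\frac\theta N\sum_{j\ne i}\frac{X^i-X^j}{|X^i-X^j|^2}\,dt,\tag{2}$$

with absolutely convergent integrals.

**Theorem 3.** If $N\ge2$ and $0<\theta<N/2$, pathwise uniqueness holds for (2) up to the first triple collision. If $N\ge3$ and $0<\theta\le2\frac{N-2}{N-1}$, then (2) has a unique global strong solution for i.i.d. initial positions with an atomless law of finite mean.

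By [8, Theorem 7], the bound $\theta\le2\frac{N-2}{N-1}$ is exactly the condition for the absence of triple collisions. It covers every subcritical $\theta<2$ once $N$ is large. We do not settle the range $0<\delta<1$, or uniqueness beyond triple collisions.

### Method and notation

Put
$$\nu=1-\delta/2\in(0,\tfrac12],\qquad\alpha=\nu+\sqrt{\nu^2+d-1},\qquad F(x)=|x|^{\alpha-1}x.$$
Then $\alpha>1$ and $\alpha(\alpha-2\nu)=d-1$. Hence $(\frac12\Delta+b_0\cdot\nabla)F=0$, so $F$ removes the drift, as in Zvonkin's method [18].

As in Le Jan and Raimond [12], we study the motion of two points driven by the same noise. A solution makes about $\varepsilon^{-2\nu}$ excursions of height $\varepsilon$ in unit time. We therefore seek a superharmonic function of two points that vanishes exactly on the diagonal and is homogeneous of degree greater than $2\nu$. The function $|F(x)-F(y)|^{2\nu/\alpha}$ has the critical degree, and it fails to be superharmonic only near $|x|=|y|$. Section 3 repairs it with an explicit corrector.

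Throughout, $c,C$ are positive constants that may change from line to line. Fix a smooth nondecreasing $\phi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty]$. Let $\chi_\varepsilon(x)=\phi(2|x|/\varepsilon)$.

## 2. The equation through the origin

Call a continuous adapted $X$ a *local solution* with drift $(b_t)$ if $dX=dW+b_t\,dt$ on every compact interval on which $X\ne0$. Call it *non-sticky* if it spends zero time at $0$. Itô's formula holds for functions of $X$ that are constant near $0$. To see this, split time at the successive crossings of a small annulus.

**Lemma 4.** Let $\omega>0$ be $C^1$ on $(0,R]$, with $\int_0^R\omega^{-1}dr<\infty$. Suppose that, up to a stopping time $\sigma$, a local solution satisfies $|X|\le R$ and the drift of $|X|$ is at least $(\omega'/2\omega)(|X|)$ whenever $X\ne0$. Then, for Borel $f\ge0$ with $f(0)=0$,
$$E\int_0^\sigma f(|X_t|)\,dt\le2\int_0^R\frac{dr}{\omega}\int_0^Rf\omega\,dr .$$

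*Proof.* It suffices to treat continuous $f$ vanishing near $0$. Define $\psi$ by $\psi(0)=0$ and $\psi'(r)=2\omega(r)^{-1}\int_0^rf\omega$. Then $\psi'\ge0$ and $\frac12\psi''+\frac{\omega'}{2\omega}\psi'=f$. By Itô's formula the left side is at most $\psi(R)$. ∎

For a drift $b_0(X_t)+\beta_t$ with $|\beta_t|\le K$, take $\omega=r^{\delta-1}e^{-2Kr}$. This gives

$$E\int_0^\sigma f(|X_t|)\,dt\le C\int_0^Rf(r)\,r^{1-2\nu}dr.\tag{3}$$

**Proof of Theorem 1(b).** Let $\alpha_-=2\nu-\alpha<0$ and $A=(\alpha-1)/(\alpha-\alpha_-)$. Define
$$\varphi(x)=(1-A)F(x)\quad(|x|\le1),\qquad\varphi(x)=x-A|x|^{\alpha_--1}x\quad(|x|\ge1),$$
and $\varphi_\varepsilon=\varepsilon\varphi(\cdot/\varepsilon)$. This map is $C^1$ and piecewise $C^2$. Since $\alpha_-(\alpha_--2\nu)=d-1$, it satisfies $(\frac12\Delta+b_0\cdot\nabla)\varphi_\varepsilon=b_01_{\{|x|>\varepsilon\}}$.

Let $X$ be a local solution with drift $b(t,X_t)$, stopped on leaving a large ball. Apply Itô's formula to $\chi_\eta\varphi_\varepsilon$ with $\eta<\varepsilon$. This is justified by mollification, since by (3) no time is spent on the sphere $|x|=\varepsilon$. The cutoff creates a drift $O(\eta^{\alpha-2})$ on $\{0<|x|\le\eta\}$. By (3) its contribution is $O(\eta^{\alpha-2\nu})$, which tends to $0$ with $\eta$. Therefore
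$$\varphi_\varepsilon(X_t)=\varphi_\varepsilon(x)+\int_0^t\nabla\varphi_\varepsilon(X)(dW+\beta\,ds)+\int_0^tb_0(X)1_{\{|X|>\varepsilon\}}ds .$$
As $\varepsilon\to0$, we have $\varphi_\varepsilon\to\mathrm{id}$ uniformly and $\nabla\varphi_\varepsilon\to1_{\{x\ne0\}}I$ boundedly. So every local solution satisfies (1) with $W$ replaced by $\int1_{\{X\ne0\}}dW$. It satisfies (1) itself exactly when it is non-sticky. Finally, every solution of (1) is a local solution, as one sees along an almost surely convergent subsequence. ∎

## 3. A two-point Lyapunov function

Write $r=|x|$, $s=|y|$ and $\partial=\nabla_x+\nabla_y$. Two solutions with $\beta=0$ and the same noise have generator
$$\mathcal G=\tfrac12\,\partial\cdot\partial+b_0(x)\cdot\nabla_x+b_0(y)\cdot\nabla_y .$$

**Proposition 5.** There are $p\in(2\nu,\min(\alpha,2))$ and a continuous function $H(x,y)$ with the following properties. It is symmetric, invariant under simultaneous rotations, homogeneous of degree $p$, and smooth where $0,x,y$ are distinct. With $q=p/\alpha$:

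- (H1) $H\asymp|F(x)-F(y)|^q$.
- (H2) $\mathcal GH\le-cH/(r+s)^2$.
- (H3) $|\partial H|\le CH/(r+s)$ and $|\nabla_yH|\le CH/|x-y|$.
- (H4) $|\nabla_{x,y}^j(H(x,y)-H(0,y))|\le Cr^{p-j}$ for $0<r\le s/2$ and $j=0,1,2$.

The proof occupies the rest of this section.

### Step 1. Reduction to two variables

Let $\hat x=x/r$ and $\hat y=y/s$. Put
$$\ell=\log(rs),\quad\tau=\log(r/s),\quad v=1-\hat x\cdot\hat y,\quad\Sigma=v(2-v),\quad D=\cosh\tau-1+v .$$
Along a solution,
$$d\log r=\frac{\hat x\cdot dW}r-\frac{\nu\,dt}{r^2},\qquad d\hat x=\frac{(I-\hat x\hat x^{\top})dW}r-\frac{(d-1)\hat x\,dt}{2r^2}.$$
After multiplication by $rs$, the drifts of $\ell,\tau,v$ are therefore
$$-2\nu\cosh\tau,\qquad2\nu\sinh\tau,\qquad(d-1)(1-v)D-(d-2)\Sigma,$$
and their covariation matrix is
$$2\begin{pmatrix}\cosh\tau+1-v&-\sinh\tau&-\Sigma\\-\sinh\tau&D&0\\-\Sigma&0&\Sigma D\end{pmatrix}.$$
Since $2\kappa=d-2+2\nu$, we obtain $\mathcal G[(rs)^\nu h(\tau,v)]=(rs)^{\nu-1}D\,\mathcal Lh$, where

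$$\mathcal Lh=h_{\tau\tau}+\Sigma h_{vv}+\Big((d-1)(1-v)-\frac{2\kappa\Sigma}D\Big)h_v-\nu^2h.\tag{4}$$

### Step 2. An exactly solvable comparison

Introduce the parameters
$$\xi=1/\alpha,\quad a=\xi^2,\quad\bar a=1-a,\quad\mu=\nu/\alpha,\quad m=1-2\mu=(d-1)a,$$
$$\Gamma=2(1-\mu)\bar a,\qquad\rho=\mu(1-\xi)^2,\qquad M=(1+\xi)(1+\xi-2\mu)/\mu .$$
The hypotheses $\nu\le\frac12$ and $d\ge2$ say that

$$0<2\mu\le\min(\xi,\bar a).\tag{5}$$

They imply $m\ge a$, $\mu<0.31$, $\rho\le2/27$ and $M\ge2+1/\mu>5.2$.

We use the following variables. In the rest of this section $t$ does not denote time.
$$z=\cosh(\alpha\tau)-1,\quad P=z+v,\quad u=z/P,\quad w=1-u,\quad t=v/2 .$$
Then $|F(x)-F(y)|^2=2(rs)^\alpha P$, and (4) becomes
$$\alpha^{-2}\mathcal L=\mathcal L_0-\Big(\frac{2\kappa aP}D-\frac\Gamma2\Big)\frac\Sigma P\,\partial_v,$$
$$\mathcal L_0=z(z+2)\partial_z^2+(z+1)\partial_z+a\Sigma\,\partial_v^2+\Big(m(1-v)-\frac{\Gamma\Sigma}{2P}\Big)\partial_v-\mu^2 .$$
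The identity $z(z+2)=P(z+2-v)-\Sigma$ shows that $\mathcal L_0P^\mu=0$.

Since $\cosh\tau-1\le az$, we have $D\le P(1-\bar au)$. Also $2\kappa a=(1-\xi)(1+\xi-2\mu)=\Gamma/2-\rho$ and $2\kappa a\bar a=\rho M$. Hence

$$\frac{2\kappa aP}D-\frac\Gamma2\ge\rho Q,\qquad Q:=\frac{Mu}{1-\bar au}-1 .\tag{6}$$

Thus $\mathcal LP^\mu\le0$ except possibly where $u$ is small.

### Step 3. The corrector

Put $k=1+2u/3$, $G(u)=uwk$ and $\zeta=z/(z+4)$. For $1\le\lambda\le2$ define
$$f=(2-v)G(u)(1-\zeta),\qquad h_\lambda=P^\mu(1-\lambda\mu\rho f).$$
Since $0\le f\le1$, we have $h_\lambda\asymp P^\mu$. Using $u_z=w/P$ and $u_v=-u/P$, we find
$$\partial_vh_\lambda=\mu P^{\mu-1}\big(1+\lambda\rho(1-\zeta)J\big),\qquad J=2u\big[tk+(1-t)(G'-\mu wk)\big].$$
Here $G'=1-2u/3-2u^2$. Because $\mu<1/3$,

$$-5u^2/3\le G'-\mu wk\le1 .\tag{7}$$

So $J\ge-10/3$ and $\partial_vh_\lambda>0$. We may therefore apply (6). For $0<v<2$ it gives

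$$-\mathcal Lh_\lambda\ge\alpha^2\mu\rho(1-\zeta)P^{\mu-2}\Sigma\;T_\lambda,\qquad T_\lambda=Q(1+z/4)+\lambda(\rho QJ+B),\tag{8}$$

where $B=P^{2-\mu}\mathcal L_0(P^\mu f)/((1-\zeta)\Sigma)$. Since $\mathcal L_0P^\mu=0$,
$$\begin{aligned}P^{-\mu}\mathcal L_0(P^\mu f)={}&z(z+2)f_{zz}+\Big(z+1+\frac{2\mu z(z+2)}P\Big)f_z\\&+a\Sigma f_{vv}+\Big(m(1-v)+\Big(2\mu a-\frac\Gamma2\Big)\frac\Sigma P\Big)f_v .\end{aligned}$$
The chain rule, with $P=2t/w$ and $z=2tu/w$, gives
$$\begin{aligned}B={}&(4at-m)\frac{uG'}w+\frac{mt(2t-1)G}{(1-t)w^2}+(1-t)\big[2u(1-\bar au)G''+(1-\Gamma u)G'\big]\\&+t\Big[2uG''+G'+(\Gamma-4\mu a)\frac Gw\Big]+\zeta(z+2)\big[k(2\zeta-1-2\mu u)-2G'\big]+\zeta k .\end{aligned}$$
The last two terms come from differentiating $1-\zeta$. Now substitute $G'=2w(1+u)-k$, $G''=-\frac23-4u$, $\zeta(z+2)=z(1+\zeta)/2$ and $\zeta=z(1-\zeta)/4$. The result is

$$B=\frac{muk(1-2t)^2}{w(1-t)}+(1-t)A_0+tA_1+zA_2,\tag{9}$$

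where
$$\begin{aligned}A_0&=1-(2+\Gamma+2m)u+\Big(\frac{4\bar a+2\Gamma}3-10-2m\Big)u^2+(8\bar a+2\Gamma)u^3,\\A_1&=1-2u-10u^2+2(1-\mu)(1+a)uk+\tfrac23(4a-m)u^2+(2m-4a)\frac{u^2k}w,\\A_2&=\frac k4+\frac{kmu}2-w\Big(\frac32+\frac{5u}3\Big)+\zeta\Big[k\zeta+\frac{3k}4+\frac{kmu}2-w\Big(\frac32+\frac{5u}3\Big)\Big].\end{aligned}$$
We have $w(\frac32+\frac{5u}3)-\frac{3k}4=\frac34-\frac u3-\frac{5u^2}3\le\frac45w$. So the last term of $A_2$ is at least $\zeta^2-\frac45w\zeta\ge-\frac4{25}w^2$. With $z=2tu/w$, it follows that

$$T_\lambda\ge\frac{muk(1-2t)^2}{w(1-t)}+(1-t)S_0(u)+tS_1(u),\tag{10}$$

where
$$\begin{aligned}S_0&=Q+\lambda\big[2\rho Qu(G'-\mu wk)+A_0\big],\\S_1&=Q\Big(1+\frac u{2w}\Big)+\lambda\Big[2\rho Quk+A_1+u\Big(\frac k{2w}+\frac{kmu}w-3-\frac{10u}3-\frac{8w}{25}\Big)\Big].\end{aligned}$$

### Step 4. Two inequalities in one variable

We claim that for $\lambda=1$, both $S_0\ge cu$ and $wS_1\ge cu$ on $[0,1]$.

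*The bound on $S_0$.* By (5), $\frac{10}3\rho\le\frac5{12}\bar a^2$ and $2\rho<0.15$. So (7) gives
$$\begin{aligned}Q\big(1+2\rho u(G'-\mu wk)\big)&\ge Mu\,\frac{1-\frac5{12}\bar a^2u^2}{1-\bar au}-1-0.15u\\&\ge Mu\big(1+\bar au+\tfrac7{12}\bar a^2u^2\big)-1-0.15u .\end{aligned}$$
Thus $S_0\ge u(c_0+c_1u+c_2u^2)$, with
$$c_0=M-2.15-\Gamma-2m,\qquad c_1=M\bar a+\frac{4\bar a+2\Gamma}3-10-2m,\qquad c_2=\tfrac7{12}M\bar a^2+8\bar a+2\Gamma .$$
For fixed $\xi$, all three decrease in $\mu$ on the range (5), because $\partial_\mu M=-(1+\xi)^2/\mu^2$ and $\bar a\ge2\mu$. We may therefore take $2\mu=\min(\xi,\bar a)$. Let $\xi_0=(\sqrt5-1)/2$.

If $\xi\le\xi_0$, then $\mu=\xi/2$, and the following are decreasing in $\xi$:
$$\begin{aligned}c_0&=2/\xi-4.15+3\xi+2\xi^2-\xi^3,\\c_1&=2/\xi-2\xi^2+(8-2\xi)\bar a/3-10,\\c_2&=\tfrac76(1+1/\xi)\bar a^2+(12-2\xi)\bar a .\end{aligned}$$
If $\xi\ge\xi_0$, then $\mu=\bar a/2$, and the following are increasing in $\xi$:
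$$\begin{aligned}\bar ac_0&=2\xi(1+\xi)^2-\bar a(4.15-\bar a^2),\\c_1&=2\xi+\tfrac23\xi^2+2\xi^3-\tfrac23\xi^4-8,\\c_2/\bar a&=\tfrac76\xi(1+\xi)^2+10+2\xi^2 .\end{aligned}$$
At $\xi_0$ we have $c_0>1.46$, $c_1>-6.14$ and $c_2>7.8$. Hence in all cases $c_0,c_2>0$, $c_1>-6.14$ and $4c_0c_2>45>6.14^2$. The quadratic is therefore positive on $[0,1]$.

*The bound on $S_1$.* We use three estimates.

First, $M\ge\max(5.2,\,10.4a)$. Indeed, for $a\ge\frac12$, (5) gives $M\ge2\xi(1+\xi)^2/\bar a\ge16a$. Hence
$$(Q+1)\Big(1+\frac u{2w}\Big)=\frac uw\cdot\frac{M(w+u/2)}{w+au}\ge\frac{5.2\,u}w .$$
Second, $2\rho Q\ge-0.15$ and $2(1-\mu)(1+a)\ge2-\xi(1-\xi)^2\ge1.85$.

Third, the remaining terms that involve parameters are increasing in $m$, and $m\ge a$. So
$$\tfrac23(4a-m)u^2+(3m-4a)\frac{u^2k}w\ge\frac{au^2(1-8u/3)}w\ge-\frac{5u^3}{3w}.$$
Together these give
$$\frac{wS_1}u\ge5.2+\frac u3-\frac{5u^2}3+w\Big(1.7k-5-\frac{40u}3-0.32w\Big)\ge1.58-7.93u+10.21u^2 .$$
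This is positive, since $7.93^2<63<4\cdot1.58\cdot10.21$. The claim is proved.

The functions $S_0$ and $wS_1$ are smooth on $[0,1]$, are affine in $\lambda$, and equal $\lambda-1$ at $u=0$. Each is therefore at least $cu+(\lambda-1)(1-Cu)$. Fix $\lambda>1$ so close to $1$ that both are strictly positive on $[0,1]$. Since $\Sigma=2(1-t)wP$, (8) and (10) give

$$-\mathcal Lh_\lambda\ge c\,(1-\zeta)P^{\mu-1}\big[(1-t)w+u(1-2t)^2\big].\tag{11}$$

By continuity this holds for all $(\tau,v)\ne(0,0)$ in $\mathbb R\times[0,2]$.

### Step 5. Strictness, derivatives and degree

The bracket in (11) is at least $1/4$ when $v\le1/2$. It vanishes only at $(\tau,v)=(0,2)$.

Choose a smooth $\psi(\tau,v)$, even in $\tau$, that vanishes near $(0,0)$, equals $-\tau^2$ near $(0,2)$, and equals $-e^{(\nu-2)|\tau|}$ for $|\tau|\ge1$. Then $\mathcal L\psi(0,2)=-2$, and $\mathcal L\psi=-4(1-\nu)e^{(\nu-2)|\tau|}$ for $|\tau|\ge1$. The set where $\mathcal L\psi>0$ thus lies in a compact set on which $\mathcal Lh_\lambda<0$. For small $\varepsilon>0$, the function $h=h_\lambda+\varepsilon\psi$ therefore satisfies
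$$h\asymp P^\mu,\qquad\mathcal Lh\le-\frac{ch}{D\cosh\tau}.$$
By Step 1, $H_0=(rs)^\nu h$ satisfies (H2), and $H_0\asymp|F(x)-F(y)|^{2\mu}$.

On $\{P\le1\}$ we have $r\asymp s$ and $P\asymp|x-y|^2/r^2$. The functions $z$ and $v$ are smooth there and homogeneous of degree zero. They vanish to second order on the diagonal, and $\partial$ is tangent to the diagonal. Hence

$$|\partial^jz|+|\partial^jv|\le CP/r^j\quad(j=1,2),\qquad|\nabla z|+|\nabla v|\le CP/|x-y| .\tag{12}$$

This gives (H3) for $H_0$ near the diagonal.

On $\{r\le s/2\}$, the ratio $H_0/s^{2\nu}$ is a smooth positive function of $((r/s)^\alpha,(r/s)^2,v)$ up to $r=0$, where it is constant. So for any $p>0$, the function $H=H_0^{p/(2\nu)}$ satisfies there
$$|\nabla^j(H(x,y)-H(0,y))|\le Cs^p(r/s)^{\min(\alpha,2)}r^{-j}.$$
This gives (H3) in that region, since $\alpha>1$. It also gives (H4) when $p\le\min(\alpha,2)$. Symmetry, homogeneity and compactness give (H3) everywhere else. Finally,
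$$\frac{\mathcal GH}H=\frac p{2\nu}\Big[\frac{\mathcal GH_0}{H_0}+\frac12\Big(\frac p{2\nu}-1\Big)\frac{|\partial H_0|^2}{H_0^2}\Big].$$
So (H2) persists for $p$ slightly larger than $2\nu$. This proves Proposition 5. ∎

## 4. Stability and the proof of Theorem 1

**Proposition 6.** Let $\sigma\le t_0$ be a stopping time, and let $0<\eta\le1/4$. Suppose that up to time $\sigma$, the processes $X,Y$ are non-sticky local solutions driven by the same $W$, with $|X|,|Y|\le R$. Suppose their drifts are $b_0(X_t)+\beta_t$ and $b_0(Y_t)+\beta'_t$, where for almost every $t\le\sigma$,
$$|\beta_t|,|\beta'_t|\le K,\qquad|\beta_t-\beta_t'|\le K\Big(\frac{|X_t-Y_t|}{|X_t|+|Y_t|}+\eta\Big).$$
Then, with $C=C(d,\kappa,K,R,t_0)$,

$$EH(X_\sigma,Y_\sigma)\le C\big(EH(X_0,Y_0)+\eta^q\big).\tag{13}$$

If $\beta=\beta'=0$, then, with $c=c(d,\kappa)$,

$$EH(X_\sigma,Y_\sigma)+c\,E\int_0^\sigma\frac{H(X_t,Y_t)}{(|X_t|+|Y_t|)^2}\,dt\le EH(X_0,Y_0).\tag{14}$$

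*Proof.* Let $\Psi=H\,\phi(P/\eta^2)$, where $P=\infty$ if $rs=0$. This function vanishes near the diagonal, away from $(0,0)$, and $0\le H-\Psi\le C\eta^q(r+s)^p$. Where $rs\ne0$, the drift of $\Psi(X,Y)$ is
$$\mathcal D\Psi=\mathcal G\Psi+\beta\cdot\partial\Psi+(\beta'-\beta)\cdot\nabla_y\Psi .$$
On the support of $\Psi$ we have $\eta\le C|x-y|/(r+s)$. By (H2) and (H3), the terms with no derivative on $\phi$ sum to at most $-c\Psi/(r+s)^2+CK\Psi/(r+s)$.

The other terms are supported on $\{\eta^2\le P\le2\eta^2\}$. There $H\le C\eta^qr^p$ and $|b_0(x)-b_0(y)|\le C|x-y|/r^2$. By (12) and (H3), they are $O(\eta^qr^{p-2})$. Therefore

$$\mathcal D\Psi\le-\frac{c\Psi}{2(r+s)^2}+CK^2\Psi+C\eta^q(r+s)^{p-2}.\tag{15}$$

To pass through the origin, put
$$\begin{aligned}\Psi_\varepsilon(x,y)={}&\chi_\varepsilon(x)\chi_\varepsilon(y)\Psi(x,y)+(1-\chi_\varepsilon(x))\chi_\varepsilon(y)\Psi(0,y)\\&+\chi_\varepsilon(x)(1-\chi_\varepsilon(y))\Psi(x,0).\end{aligned}$$
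Itô's formula applies to $\Psi_\varepsilon(X,Y)$, because it is a smooth function of the Itô processes $\chi_{\varepsilon/2}(X)X$ and $\chi_{\varepsilon/2}(Y)Y$.

We have $\Psi_\varepsilon=\Psi$ when $r,s\ge\varepsilon$. Elsewhere $|\mathcal D\Psi_\varepsilon|\le C_\eta\varepsilon^{p-2}$. For $r,s\le\varepsilon$ this follows by scaling. For $r\le\varepsilon\le s$, write
$$\Psi_\varepsilon=\Psi(0,y)+\chi_\varepsilon(x)\big(\Psi(x,y)-\Psi(0,y)\big).$$
Here $\Psi(0,y)$ is a multiple of $s^p$. By smoothness and homogeneity, (H4) holds for $\Psi$ on all of $\{r\le s\}$, with a constant depending on $\eta$. This gives the bound, and the remaining case is symmetric.

By (3) and non-stickiness, the expected time spent in $\{\min(r,s)\le\varepsilon\}$ is $O(\varepsilon^{2-2\nu})$. The total error is thus $O(\varepsilon^{p-2\nu})$, which tends to $0$ with $\varepsilon$. Since $p>2\nu$, (3) also gives $E\int_0^\sigma|X_t|^{p-2}dt\le C$. Now (15) and Gronwall's lemma yield (13). For (14), take $K=0$ and let $\eta\to0$. ∎

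**Proof of Theorem 1(a) and (c).** By (b), solutions are non-sticky local solutions. For two solutions with the same $x$ and $W$, assumption (A) lets us apply (13) with every $\eta$, after localization. Letting $\eta\to0$ and using (H1) gives $X=Y$.

The regularized equations have bounded drifts, so they have unique strong solutions $X^n$ [17]. These are non-sticky by Girsanov's theorem. Regularization only increases the radial drift, so (3) holds uniformly in $n$. For fixed $\varepsilon$, the Itô processes $\chi_\varepsilon(X^n)X^n$ have uniformly bounded coefficients on $[0,T']$ and lie within $\varepsilon$ of $X^n$. Hence $(X^n)$ is tight.

Let $(X,Y,W)$ be a limit in law of $(X^n,X^{n'},W)$ along two subsequences. Then $W$ is a Brownian motion in the joint filtration. By Skorokhod representation and dominated convergence, $X$ and $Y$ are local solutions. They are non-sticky, by the uniform bound (3) and Fatou's lemma. So both solve (1), and $X=Y$.

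A tight sequence in a Polish space converges in probability if all such joint limits lie on the diagonal [9, Lemma 1.1]. Thus $X^n$ converges in probability on the original space. Its limit solves (1) and is adapted to $W$. ∎

**Proof of Theorem 1(d).** Let $T_0$ be the first zero of $X$, let $T_1$ be the first zero of $Y$ from time $T_0$ on, and continue alternately. Put $R_n=|X_{T_n}-Y_{T_n}|$. The times are finite, because a Bessel process of dimension $\delta$ started at $r$ hits $0$ at a time distributed as $r^2/(2Z)$, with $Z\sim\mathrm{Gamma}(\nu)$. In particular,
$$E\big[(T_{n+1}-T_n)^{\nu/2}\mid\mathcal F_{T_n}\big]=CR_n^\nu .$$
By (a), the pair $(X,Y)$ is strong Markov and its dynamics are invariant under scaling and rotations. So $E[R_{n+1}^p\mid\mathcal F_{T_n}]=\vartheta R_n^p$ for a constant $\vartheta$. Since $H(0,y)$ is a multiple of $|y|^p$, (14) and Fatou's lemma give $\vartheta<1$.

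Conditioning on $\mathcal F_{T_0}$ and using Jensen's inequality, we get $\sum_n(T_{n+1}-T_n)^{\nu/2}<\infty$ almost surely. Hence $T_n$ has a finite limit. Both processes are at $0$ at that time, and by (a) they agree afterwards. ∎

## 5. Point interactions

**Proof of Theorem 2(a).** Write $h=U(t,r)/r$. In the ground-state case $U=e^{-\gamma^2t/2-\gamma r}$. In the other case, solving the half-line heat equation with the Robin condition gives
$$U(t,r)=r+2\int_0^\infty\frac{e^{\gamma w}-1}\gamma\,\frac{e^{-(r+w)^2/(2(T-t))}}{\sqrt{2\pi(T-t)}}\,dw,$$
where the first fraction is read as $w$ if $\gamma=0$. In both cases $\partial_r\log U$ is bounded and Lipschitz in $r\ge0$, uniformly for $t\le T'<T$. Also $|\hat x-\hat y|\le2|x-y|/(|x|+|y|)$. Hence
$$\nabla\log h=-x/|x|^2+(\partial_r\log U)\,\hat x$$
satisfies the hypotheses of Theorem 1, with $d=3$ and $\kappa=1$.

It remains to show that the diffusion $X$ solves (1). It has densities, so it is non-sticky. Off the origin, $P^\gamma$ solves the heat equation and $h$ solves the backward heat equation. By the Markov property, for $\varphi\in C_c^\infty(\mathbb R^3\setminus\{0\})$,
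$$M^\varphi_t=\varphi(X_t)-\varphi(x)-\int_0^t(\tfrac12\Delta+b\cdot\nabla)\varphi(X_s)\,ds$$
is a martingale. Applying this to products gives $d\langle M^\varphi,M^\psi\rangle=\nabla\varphi\cdot\nabla\psi(X)\,dt$.

Partition $\mathbb R^3\setminus\{0\}$ into dyadic annuli $E_n$. Choose test functions $\varphi_n^i$ equal to $x_i$ near $\overline{E_n}$, and put $W^i=\sum_n\int1_{E_n}(X)\,dM^{\varphi^i_n}$. By Lévy's theorem $W$ is a Brownian motion. Computing brackets gives $M^\varphi=\int\nabla\varphi(X)\cdot dW$. So $X$ is a non-sticky local solution, and it solves (1) by Theorem 1(b). By Theorem 1(a), $X$ is adapted to $W$. By (1), $W$ is adapted to $X$. ∎

**Proof of Theorem 2(b).** Let $X,Y$ be solutions with the same noise and starting point. Their coordinates are semimartingales with bracket $t$, so the occupation times formula shows that they are non-sticky. The drift is locally Lipschitz off $0$, so they can separate only at $0$. Restarting at the separation time, it suffices to prove equality up to a stopping time $\sigma\le T'$ before which both stay in a small disc of radius $r_0$. All estimates below are uniform in time.

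Put $\ell(r)=\log(1/r)$, $f=1/h$ and $k=r\partial_rf$. Then $k=n/h^2$, where $n=-r\partial_rh=A+O(r)$ and $r\partial_rn=O(r)$. For small $r_0$ it follows that

$$f\asymp\ell^{-1},\qquad k\asymp\ell^{-2},\qquad r\partial_rk\asymp\ell^{-3},\qquad k/(rf)^2=n/r^2\ \text{is decreasing}.\tag{16}$$

Also $n/h\le1/(\ell-C_0)$ for some $C_0$. Lemma 4 with $\omega=r(\ell-C_0)^2$ bounds the expected occupation measures of $|X|$ and $|Y|$ by $Cr\ell^2\,dr$.

The map $x/h$ is space-time harmonic for the diffusion off the origin. Multiplying it by $\chi_\varepsilon$ creates a drift $O(1/\varepsilon)$ on a set occupied for expected time $O(\varepsilon^2\ell(\varepsilon)^2)$. Letting $\varepsilon\to0$, we find that $V=fX-fY$, with $f$ evaluated at the respective radii, is a martingale:
$$dV=\Lambda\,dW,\qquad\Lambda=J(X)-J(Y),\qquad J(x)=fI+k\,\hat x\hat x^\top .$$

*The drift of $\log|V|$ is nonpositive.* Use an orthonormal basis with $e_1=V/|V|$. Since $\Lambda$ is symmetric, this drift is $(\Lambda_{11}^2-\Lambda_{22}^2)/(2|V|^2)$. The vectors $fX$ and $fY$ have the same second coordinate, say $\varsigma$. At both points,
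$$J_{11}+J_{22}=2f+k,\qquad J_{11}-J_{22}=k-2\varsigma^2k/(rf)^2 .$$
By (16), both expressions increase with $r$. So $\Lambda_{11}+\Lambda_{22}$ and $\Lambda_{11}-\Lambda_{22}$ have the same sign, and $\Lambda_{11}^2\ge\Lambda_{22}^2$. The Hessian of $\log|V|$ is $\mathrm{diag}(-1,1)/|V|^2$ in this basis, so the quantity above enters Itô's formula with a minus sign:
$$d\log|V|=\frac{\Lambda e_1\cdot dW}{|V|}-\frac{\Lambda_{11}^2-\Lambda_{22}^2}{2|V|^2}\,dt .$$

*Its bracket is small.* Let $r\le s$ be the two radii. Since $f$ is increasing, $V\cdot(X-Y)\ge\frac12f(s)|X-Y|^2$. Hence $|V|\ge c|X-Y|/\ell(s)$. By (16),
$$|\Lambda|\le\frac{C|X-Y|}{s\,\ell(s)^2}\quad\text{if }r\ge s/2,\qquad|\Lambda|\le\frac{C\log(s/r)}{\ell(r)\ell(s)}\quad\text{if }r\le s/2 .$$
In both cases $|\Lambda|^2/|V|^2\le C/(rs\,\ell(r)^2)$. Also $|V|\le s$.

We finish as in the Yamada–Watanabe argument. Take a smooth convex $\Phi$ with bounded $\Phi''$, such that $\Phi=0$ on $(-\infty,-2]$ and $\Phi(0)>0$. For $L\ge1$, Itô's formula and the occupation bound give
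$$E\,\Phi\Big(\frac{\log|V_\sigma|}L\Big)\le\frac C{L^2}E\int_0^\sigma\frac{1_{\{s\ge e^{-2L}\}}}{rs\,\ell(r)^2}\,dt\le\frac C{L^2}\int_0^{r_0}\frac{dr}{\max(r,e^{-2L})}\le\frac CL .$$
As $L\to\infty$, Fatou's lemma gives $P(V_\sigma\ne0)=0$. Hence $X=Y$.

The function in [3] is $h=e^{-\lambda t}K_0(\sqrt{2\lambda}\,r)$, which satisfies the hypothesis by the series for $K_0$. The function in [4] has the form
$$h=1+\int_0^{T-t}s^{-1}e^{-r^2/(2s)}a(T-t-s)\,ds,$$
with $a$ bounded, positive and smooth on $(0,T]$. Writing $a(T-t-s)=a(T-t)+O(s)$ verifies the hypothesis. The Yamada–Watanabe theorem now shows that these weak solutions are strong. ∎

## 6. Keller–Segel particles

**Proof of Theorem 3.** Fix a configuration $x^0$ with no triple point. Its coincident particles form disjoint pairs $(i_l,j_l)$, possibly none. Use the orthogonal coordinates $D_l=(x^{i_l}-x^{j_l})/\sqrt2$ and $U$, where $U$ collects the normalized pair sums and the unpaired positions. Near $x^0$, system (2) reads
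$$dD_l=dW_l+\big(b_0(D_l)+\nabla_{D_l}\Phi\big)dt,\qquad dU=dW_0+\nabla_U\Phi\,dt .$$
Here $d=2$ and $\kappa=\theta/N<\frac12$, so $\alpha<2$. The potential $\Phi$ is smooth. It is even in each $D_l$, because exchanging the two particles of a pair leaves it unchanged. Each $D_l$ is non-sticky, by the occupation times formula.

For two configurations $x,x'$ put
$$\Delta=|U-U'|+\sum_l|F(D_l)-F(D_l')|.$$
By evenness, $\nabla_U\nabla_{D_l}\Phi=O(|D_l|)$, and $\nabla_{D_n}\nabla_{D_l}\Phi=O(|D_n||D_l|)$ for $n\ne l$. Moreover,
$$(|D_l|+|D_l'|)\,|D_l-D_l'|\le C\Delta,$$
because $|F(x)-F(y)|\asymp(|x|+|y|)^{\alpha-1}|x-y|$ and $\alpha<2$. Hence in the ball $B(x^0,\varrho)$,
$$\begin{aligned}|\nabla_U\Phi(x)-\nabla_U\Phi(x')|&\le C\Delta,\\|\nabla_{D_l}\Phi(x)-\nabla_{D_l}\Phi(x')|&\le C|D_l-D_l'|+C\varrho\Delta,\end{aligned}$$
with $C$ independent of small $\varrho$.

Consider two solutions with the same noise, started at the same random point of $B(x^0,\varrho/2)$. Let $\sigma$ be the first time that one of them leaves $B(x^0,\varrho)$, or $\Delta=\eta$, or $t=\varrho$. Then $|U_\sigma-U'_\sigma|\le C\varrho\eta$. Apply (13) to each pair $(D_l,D_l')$, with $\varrho\eta$ in place of $\eta$. This gives $E\Delta_\sigma^q\le C(\varrho\eta)^q$, and so
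$$P(\Delta_\sigma=\eta)\le C\varrho^q .$$
Choose $\varrho=\varrho(x^0)$ with $C\varrho^q\le\frac12$, and let $\eta\to0$. With probability at least $\frac12$, the two solutions agree on some initial time interval.

Now suppose that two solutions separate before the first triple collision with positive probability. Countably many of the balls $B(x^0,\varrho(x^0)/2)$ cover all configurations with no triple point. So, with positive probability, the common position at the separation time lies in one fixed such ball. Condition on this event and restart at that time. The solutions then separate immediately with probability one, which contradicts the previous paragraph. This proves pathwise uniqueness.

Under the hypotheses of the second assertion, [8, Theorem 7] provides a global weak solution with no triple collision. (The parameter there is $\chi=4\pi\theta$, and space is scaled by $\sqrt2$.) Couple any other weak solution to it with the same initial data and noise, as in the Yamada–Watanabe construction. By the first assertion and continuity, the two agree for all time. So no solution has a triple collision, and pathwise uniqueness is global. The Yamada–Watanabe theorem gives a strong solution. ∎
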